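\documentclass{PoS}

\title{TMDs in Meixner--Pollaczek polynomial basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{TMDs in Meixner--Pollaczek polynomial basis}

\abstract{We construct an operator basis in which the small $b_T$ operator product expansion (OPE) of the unpolarized TMD PDF converges at all transverse distances. We consider the two-field operators used in the Laguerre based expansion, at any order in $\alpha_s$, and assume that the intrinsic $k_T$-distribution falls at least exponentially. We show that the Laguerre series has exactly the same radius of convergence as the power series. In the Meixner--Pollaczek basis the convergence is uniform in $b_T$, and $N$ terms leave an error below $1.7A\tanh^{2N}(\pi b_T/4R)$, where $R$ and $A$ characterize the tail of the distribution. No resummation of the same matrix elements has a better rate. The first term is the $1/\cosh$ ansatz of a recent global fit. We also give a parameter-free resummation that is optimal within a factor of two for a wide family of tails, and a condition under which convergence extends to the complete OPE.}

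\begin{document}

\section{TMDs beyond the leading power of $b_T$}

Transverse momentum dependent parton distribution functions (TMD PDFs) carry the hadronic information in Drell--Yan and semi-inclusive deep inelastic scattering at small transverse momentum \cite{Collins}. The unpolarized quark distribution $F(x,b;\mu,\zeta)$, with $b=|b_T|$, is the hadron matrix element of
\begin{equation}\label{op}
O(x,b_T)=Z\,S^{-1/2}\int\frac{d\xi^-}{2\pi}e^{-ixp^+\xi^-}\,\bar Q(\xi/2)\frac{\gamma^+}{2}Q(-\xi/2),\qquad \xi=(0^+,\xi^-,b_T).
\end{equation}
Here $Q$ is the quark field with a Wilson line along the light-like vector $n$, $Z$ is a renormalization constant and $S$ is the soft factor. In applications one writes
\begin{equation}\label{std}
F(x,b)=f_{NP}(x,b)\sum_j\int_x^1\frac{dz}{z}\,C_j(z,L_T)\,f_j\Big(\frac xz\Big),\qquad L_T=\ln\frac{b^2\mu^2}{4e^{-2\gamma_E}},
\end{equation}
where $f_j$ are the integrated PDFs and the scales $\mu,\zeta$ are suppressed. The convolution $C\otimes f$ is the first term of the small $b_T$ OPE. The fitted factor $f_{NP}$ stands for all the other terms.

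Vladimirov \cite{V1,V2} proposed to rearrange the OPE in Laguerre polynomials of the transverse derivative. The first term is then Gaussian in $b$, and he computed its coefficient function at next-to-leading order (NLO). The new series was expected to be useful over a wider range of $b$. Its convergence and its remainder were left open, and the choice of basis was left to experiment.

The functions $C_j$ have since been computed to three loops \cite{Luo,EMV}, and more is known about the power corrections. Their renormalon structure is found in \cite{SV}. The twist-two and twist-three parts are known at tree level to all powers of $b$ \cite{MV}, and the hadron mass terms of gluon TMDs are known at one loop \cite{Alvaro}. The lowest transverse momentum moments are related to collinear matrix elements in \cite{TMM}, and the sensitivity of $k_T$-space quantities to large $b$ is studied in \cite{EMSS}. The view of a TMD as a resummed tower of twists is discussed in \cite{Teryaev}. To our knowledge, no version of the OPE has been shown to converge beyond the radius of the power series, and no bound on its remainder is available.

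In this paper we answer these questions within the setting of \cite{V1,V2}, with the Gaussian hypothesis weakened to an exponential bound. Section 2 shows that the Laguerre basis does not enlarge the region of convergence. Section 3 gives a basis that converges for all $b$, with an explicit remainder. Section 4 proves that its rate cannot be improved. Section 5 presents the resulting expression for the TMD PDF and discusses the complete OPE.

The mathematical tools are classical. Conformal mapping of a power series goes back to \cite{CF}, and the notion of optimality is that of the theory of optimal recovery \cite{MR,TW}. The functions $\tanh^n/\cosh$ and the associated polynomials appear in operator growth \cite{Parker} and in weighted approximation \cite{BK}. Reconstruction from moments has been used for thermal correlators \cite{Predescu} and, with conformal resummation, for Gaussian mixtures \cite{DD}.

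\section{Range of the power and Laguerre expansions}

Following \cite{V2}, we keep in the OPE the operators with two fields and any number of transverse derivatives, summed over parton polarizations. In an unpolarized hadron their renormalized matrix elements reduce to scalar functions $M_{j,m}(y)$, where $2m$ is the number of derivatives. In the parton model $M_{j,m}$ is the moment of $k^{2m}$, with $k=|k_T|$, and always $M_{j,0}=f_j$. We define the coefficient functions by matching on massless on-shell partons. Until the end of section 5, $F$ denotes this two-field part of the TMD PDF.

We need the coefficient functions at any loop order. They follow from the Galilean invariance of the light front \cite{KS}. A transverse boost with velocity $v$ changes $p_T$ by $p^+v$ and shifts $\xi^-$ by $v\cdot b_T$. It leaves $n$, $b_T$ and the good components of the fields unchanged, and $S$ does not depend on the state. Therefore
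\begin{equation}\label{boost}
\langle p_T|O(x,b_T)|p_T\rangle=e^{ixp_T\cdot b_T}\,\langle 0_T|O(x,b_T)|0_T\rangle .
\end{equation}
Apply the same boost to a collinear operator with $l>0$ transverse derivatives and momentum fraction $y$. At $p_T=0$ the matrix elements of all such operators vanish, since there is no scale. At $p_T\neq0$ the matrix element is therefore $y^lp_T^{i_1}\cdots p_T^{i_l}$ times the partonic PDF. Comparing powers of $p_T$ with (\ref{boost}) and setting $z=x/y$, we find the coefficient $C_j(z,L_T)(iz)^lb_T^{i_1}\cdots b_T^{i_l}/l!$. The factor $z^l$ was found at one loop in \cite{V2}. The power expansion thus reads
\begin{equation}\label{taylor}
F\simeq\sum_{m=0}^\infty\frac{(-b^2/4)^m}{m!^2}\,\mathcal M_m,\qquad
\mathcal M_m=\sum_j\int_x^1\frac{dz}{z}\,C_j(z,L_T)\,z^{2m}M_{j,m}\Big(\frac xz\Big).
\end{equation}
In all expansions below $L_T$ is treated as an independent variable, and is given its value at the end.

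Convergence depends on the growth of the matrix elements, so some non-perturbative input is required. We use the following one.

\medskip\noindent\textbf{Assumption.} \textit{One has $M_{j,m}(y)=\int d^2k\,k^{2m}\varphi_j(y,k)$, where for some $R>0$}
\begin{equation}\label{ass}
A_j=\sup_{x\le y\le1}\int d^2k\,I_0(Rk)\big(|\varphi_j|+|D\varphi_j|\big)<\infty,\qquad D=2+k\partial_k+y\partial_y .
\end{equation}

The intrinsic distributions $\varphi_j$ may have either sign. Since $I_0(Rk)$ grows like $e^{Rk}$ up to a power, (\ref{ass}) requires an exponential tail. The Gaussian distribution assumed in \cite{V1} satisfies it for every $R$.

Let us define
\begin{equation}\label{rho}
\rho(k)=\sum_j\int_x^1\frac{dz}{z}\,C_j(z,L_T)\,\frac1{z^2}\varphi_j\Big(\frac xz,\frac kz\Big),\qquad A=\int d^2k\,I_0(Rk)\,|\rho(k)| .
\end{equation}
The number $A$ is finite at any loop order. To see this, put $h_z(k)=z^{-2}\varphi_j(x/z,k/z)$ and use the norm $\|h\|=\int d^2k\,I_0(Rk)|h|$. We have $z\partial_zh_z=-z^{-2}(D\varphi_j)(x/z,k/z)$, and $I_0(Rzk)\le I_0(Rk)$ for $z\le1$. Hence $\|h_z\|\le A_j$ and $\|h_z-h_1\|\le A_j\ln(1/z)$. At a fixed order $C_j$ consists of $\delta(1-z)$, the distributions $[\ln^l(1-z)/(1-z)]_+$ and a function integrable on $[x,1]$. The two estimates bound each of these terms. So $\rho$ is a polynomial in $L_T$ whose coefficients have finite norm.

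The moments of $\rho$ are the $\mathcal M_m$, and (\ref{taylor}) is the Taylor series of
\begin{equation}\label{Fb}
F(b)=\int d^2k\,J_0(kb)\,\rho(k).
\end{equation}
For complex $b$ one has $|J_0(kb)|\le I_0(k\,{\rm Im}\,b)$. By dominated convergence, $F$ is continuous in the strip $|{\rm Im}\,b|\le R$, is analytic inside it, and satisfies there
\begin{equation}\label{strip}
|F(b)|\le A,\qquad F(b)\to0\quad\mbox{as}\quad|{\rm Re}\,b|\to\infty .
\end{equation}

The Laguerre expansion follows from $J_0(kb)=e^{-t}\sum_nt^nL_n(B_T^2k^2)/n!$, with $t=b^2/4B_T^2$. Applying this identity with $b\to zb$, we obtain the coefficient of the $n$'th Laguerre operator,
\begin{equation}\label{lag}
C^{(L)}_{j,n}=C_j(z,L_T)\,\frac{(z^2t)^n}{n!}\,e^{-z^2t}.
\end{equation}
At $n=0$ this reproduces the exponential factor of \cite{V1,V2}. The terms polynomial in $t$ found there in the NLO quark channel do not appear. They were obtained from off-shell Green functions after dropping operators with $\gamma_T$ and $\gamma^-$, which on shell are not independent of the retained ones.

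\medskip\noindent\textbf{Statement 1.} \textit{At order $\alpha_s^0$ and for every $B_T$, the Laguerre series has the same radius of convergence $R_0$ in $b$ as the power series. If $\varphi\ge0$, then $R_0$ is the supremum of those $R$ for which $\int d^2k\,I_0(Rk)\varphi<\infty$.}

\medskip
Indeed, at this order the Laguerre series is $e^{-t}$ times the Taylor series of $e^tF$. The function $e^t$ is entire and has no zeros, so $e^tF$ and $F$ are analytic in the same discs. For $\varphi\ge0$, the sum of the absolute values of the terms in (\ref{taylor}) equals $\int d^2k\,I_0(kb)\varphi$ by monotone convergence. This gives the second claim.

The radius can be small. Take the mean square momentum of the Gaussian used in \cite{V1}, that is, $\langle k^2\rangle=B_T^{-2}$ with $B_T^2=0.24\,$GeV$^{-2}$. The distribution $\varphi\propto e^{-R_0k}$ has $\langle k^2\rangle=6/R_0^2$, so $R_0=1.2\,$GeV$^{-1}$. The profile $1/\cosh(\lambda_0b)$ has $\langle k^2\rangle=2\lambda_0^2$, so $R_0=\pi/2\lambda_0\approx1.1\,$GeV$^{-1}$. In both cases the Laguerre series diverges at larger $b$, whatever $B_T$ is chosen.

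\section{Small $b_T$ OPE in Meixner--Pollaczek basis}

According to (\ref{strip}), the singularities that limit the power series lie away from the real axis. A suitable basis should use the whole strip. Consider the Meixner--Pollaczek polynomials $Q_n$ defined by
\begin{equation}\label{MP}
e^{iub}=\frac1{\cosh\lambda b}\sum_{n=0}^\infty i^nQ_n\Big(\frac u\lambda\Big)\tanh^n\lambda b .
\end{equation}
They obey $(n+1)Q_{n+1}(\xi)=\xi Q_n(\xi)-nQ_{n-1}(\xi)$ with $Q_0=1$, and are orthonormal on the real line with the weight $1/[2\cosh(\pi\xi/2)]$. We set $u=k\cos\theta$ and average over $\theta$, which is the step that turns Hermite into Laguerre polynomials. This gives
\begin{equation}\label{P}
J_0(kb)=\sum_{n=0}^\infty\frac{\tanh^{2n}\lambda b}{\cosh\lambda b}\,P_n\Big(\frac{k^2}{\lambda^2}\Big),\qquad
P_n\Big(\frac{k^2}{\lambda^2}\Big)=(-1)^n\int_0^{2\pi}\frac{d\theta}{2\pi}\,Q_{2n}\Big(\frac{k\cos\theta}{\lambda}\Big).
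\end{equation}
The first polynomials are $P_0=1$, $P_1(v)=\frac12-\frac v4$ and $P_2(v)=\frac38-\frac{7v}{24}+\frac{v^2}{64}$.

Under the convolution with $C_j(z,L_T)$ we use the operators $P_n(-z^2\partial_T^2/\lambda^2)$. They are transversally local and contain at most $2n$ derivatives. The first $N$ terms of the OPE become
\begin{equation}\label{FN}
F_N(b)=\sum_{n=0}^{N-1}g_n\,\frac{\tanh^{2n}\lambda b}{\cosh\lambda b},\qquad g_n=\int d^2k\,P_n\Big(\frac{k^2}{\lambda^2}\Big)\rho(k).
\end{equation}
Thus $F_N$ is built from the same quantities $\mathcal M_0,\dots,\mathcal M_{N-1}$ as the first $N$ terms of the power series.

\medskip\noindent\textbf{Statement 2.} \textit{Let (\ref{ass}) hold and let $\lambda\ge\pi/4R$. At any loop order, for all $N$ and all real $b$,}
\begin{equation}\label{main}
|F(b)-F_N(b)|\le1.7\,A\,\tanh^{2N}\lambda b .
\end{equation}
\textit{Moreover, the coefficient of each power of $L_T$ converges uniformly on $0\le b<\infty$.}

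\medskip
Decreasing $R$ can only decrease $A$, so it is enough to consider $\lambda=\pi/4R$. The function $\tanh\lambda b$ maps the strip $|{\rm Im}\,b|<R$ conformally onto the unit disc. Since $F$ is even, we can write $F(b)=g(s)$ with $s=\tanh^2\lambda b$. By (\ref{strip}), $g$ is analytic for $|s|<1$ and continuous for $|s|\le1$, with $|g|\le A$ and $g(1)=0$.

We have $1/\cosh\lambda b=(1-s)^{1/2}$. By (\ref{P}), the $g_n$ are therefore the Taylor coefficients of $g(s)(1-s)^{-1/2}$. Cauchy's formula gives, for $0\le s<1$,
\begin{equation}\label{cauchy}
F-F_N=s^N(1-s)^{1/2}\oint_{|\sigma|=1}\frac{d\sigma}{2\pi i}\,\frac{g(\sigma)}{(1-\sigma)^{1/2}\,\sigma^N(\sigma-s)} .
\end{equation}
The contour can be placed on the unit circle because the singularity at $\sigma=1$ is integrable. Substitute $\sigma=(\tau+s)/(1+s\tau)$ with $|\tau|=1$. Then
$$
\frac{|d\sigma|}{|\sigma-s|}=\frac{|d\tau|}{|1+s\tau|},\qquad 1-\sigma=\frac{(1-s)(1-\tau)}{1+s\tau},
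$$
and the factor $(1-s)^{1/2}$ cancels. For $\tau=e^{i\theta}$ one has $|1+s\tau|^2=(1+s)^2-4s\sin^2(\theta/2)\ge\cos^2(\theta/2)$, that is, $|1+s\tau|\ge|1+\tau|/2$. Hence
\begin{equation}\label{const}
\frac{|F-F_N|}{A\,s^N}\le\oint\frac{|d\tau|}{2\pi}\frac1{|1-\tau|^{1/2}|1+s\tau|^{1/2}}
\le\sqrt2\oint\frac{|d\tau|}{2\pi}\frac1{|1-\tau^2|^{1/2}}=\frac{\sqrt{2\pi}}{\Gamma(3/4)^2}<1.7 .
\end{equation}
This proves (\ref{main}). The proof used only that $F$ is even, analytic and bounded by $A$ in the strip.

For uniform convergence, let $g$ be the coefficient of one power of $L_T$. The factor $(1-\sigma)/(1+\delta-\sigma)$ is bounded by one on the disc. As $\delta\to0^+$ it tends to one uniformly outside any neighbourhood of $\sigma=1$. Since $g(1)=0$, the product of $g$ with this factor tends to $g$ uniformly.

This product is $(1-\sigma)^{1/2}$ times a function that is analytic in the disc and continuous on its closure. Such a function is a uniform limit of polynomials. So for any $\epsilon>0$ there is a polynomial $p$ with $|g-(1-\sigma)^{1/2}p|\le\epsilon$ on the disc. The remainder of $(1-\sigma)^{1/2}p$ vanishes for $N>\deg p$. Applying (\ref{const}) to the difference, we find $\sup_b|F-F_N|\le1.7\epsilon$ for all such $N$. This completes the proof.

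To compare the bases, take $\varphi\ge0$ at tree level and $\lambda=\pi/4R_0$. The table shows the geometric factor per term, defined as $\limsup_n|n\mbox{'th term}|^{1/n}$.
\begin{center}
\begin{tabular}{l|c|cccc}
basis & factor & $b=R_0/2$ & $R_0$ & $3R_0/2$ & $2R_0$\\\hline
power or Laguerre & $(b/R_0)^2$ & 0.25 & 1 & 2.25 & 4\\
Meixner--Pollaczek, at most & $\tanh^2(\pi b/4R_0)$ & 0.14 & 0.43 & 0.68 & 0.84
\end{tabular}
\end{center}
Since $\tanh u<u$, the new factor is smaller by at least $\pi^2/16$ even where the old series converge.

Using $\tanh^{2N}\lambda b\le\exp(-4Ne^{-2\lambda b})$ in (\ref{main}), with $\lambda=\pi/4R$, we also find that an accuracy $\epsilon<A$ is guaranteed in the range
\begin{equation}\label{reach}
b\le\frac{2R}{\pi}\ln\frac{4N}{\ln(1.7A/\epsilon)} .
\end{equation}
This range grows without limit, although slowly.

\section{Best possible accuracy}

We now show that no other resummation is essentially better. By a \textit{rule} we mean any prescription, linear or not, that estimates $F(b)$ from a given number of moments $\mathcal M_m$. This includes every polynomial operator basis, as well as Pad\'e approximants and fits of a model to the moments. If two admissible functions have the same given moments, any rule errs on one of them by at least half of their difference. For lower bounds it suffices to work at tree level, where $\rho=\varphi$. In this section distributions may contain $\delta$-functions.

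\medskip\noindent\textbf{Statement 3.} \textit{Let $\lambda=\pi/4R$, and consider any rule that uses $\mathcal M_0,\dots,\mathcal M_{N-1}$, with $N\ge1$.}

\textit{(a) Among even functions analytic and bounded by $A$ in the strip $|{\rm Im}\,b|<R$, its worst-case error is at least $A\tanh^{2N}\lambda b$.}

\textit{(b) Among non-negative distributions with $\int d^2k\,\rho=f$ and $\int d^2k\,I_0(Rk)\rho\le A$, where $0<f<A$, its worst-case error is at least}
\begin{equation}\label{lower}
c\,\frac{\min(f,A-f)}{N}\,\frac{\tanh^{2N}\lambda b}{\cosh\lambda b},
\end{equation}
\textit{where $c>0$ is a numerical constant.}

\medskip
In case (a) the new basis is thus optimal within the factor $1.7$, for every $N$ and $b$. Case (b) shows that positivity cannot improve the geometric rate.

Part (a) is the standard argument of optimal recovery \cite{MR}. The two functions $\pm A\tanh^{2N}\lambda b$ are admissible, and their first $N$ moments vanish.

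For part (b) we need an example with controlled norm in $k_T$-space. Put $R'=R(1+1/N)$, $\lambda'=\pi/4R'$ and
$$
h(b)=\frac{\tanh^{2N}\lambda'b}{\cosh\lambda'b}=\int d^2k\,J_0(kb)\,\nu(k).
$$
Below, $c_i$ denote numerical constants.

Shift the vector $b_T$ by $i\eta$, with $|\eta|\le R'$, and let $\beta^2=(b_T+i\eta)^2$. From $|\beta^2|\le b^2+\eta^2$ and ${\rm Re}\,\beta^2=b^2-\eta^2$ we get $|{\rm Im}\,\beta|\le|\eta|$ and $|{\rm Re}\,\beta|\ge b-|\eta|$. In this region $|\tanh\lambda'\beta|\le1$ and $|\cosh\lambda'\beta|\ge\cosh(\lambda'{\rm Re}\,\beta)/\sqrt2$. Therefore $|h(\beta)|\le c_1e^{-\lambda'b}$, uniformly in $N$.

We may thus shift the contour in the Fourier integral for $\nu$, and $e^{-k_T\cdot\eta}\nu$ is the Fourier transform of $h(\beta)$. Plancherel's theorem at $|\eta|=R'$ gives, after the angular integration,
$$
\int d^2k\,I_0(2R'k)\,\nu^2\le c_2R'^2 .
$$
The ratio of $I_0(u)$ to $e^u/\sqrt{1+u}$ lies between two positive constants, and $R'\le2R$. Hence $I_0(Rk)^2/I_0(2R'k)\le c_3e^{-2Rk/N}$. The Cauchy--Schwarz inequality now yields
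\begin{equation}\label{nu}
\int d^2k\,I_0(Rk)|\nu|\le\Big(c_2R'^2\,c_3\,\frac{\pi N^2}{2R^2}\Big)^{1/2}\le c_4N .
\end{equation}

Since $h=\mathcal O(b^{2N})$, the first $N$ moments of $\nu$ vanish. Its positive and negative parts $\nu_\pm$ therefore have equal moments up to this order, and in particular equal integrals $\bar\nu\le c_4N$. Put
$$
\rho_\pm=\epsilon\,\nu_\pm+(f-\epsilon\bar\nu)\,\delta^2(k_T),\qquad\epsilon=\frac{\min(f,A-f)}{c_4N}.
$$
By (\ref{nu}) both distributions are admissible. They have the same first $N$ moments, and their transforms differ by $\epsilon h(b)$. Concavity of $\tanh$ gives $\tanh\lambda'b\ge(1+1/N)^{-1}\tanh\lambda b$, so $h\ge e^{-2}\tanh^{2N}(\lambda b)/\cosh\lambda b$. This proves (\ref{lower}).

The basis (\ref{P}) contains a scale and is adapted to exponential tails. For a distribution close to a Gaussian, the Laguerre basis may be more accurate. If $\rho\ge0$, one can avoid choosing either the scale or the type of tail. Let $u_i\ge0$ and $w_i>0$ be the nodes and weights of the $N$-point Gauss quadrature for the distribution of $u=k^2$ \cite{Szego}. They are fixed by the equations $\sum_iw_iu_i^m=\mathcal M_m$ for $m<2N$. Define
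\begin{equation}\label{gauss}
F^G_N(b)=\sum_{i=1}^Nw_i\,J_0(b\sqrt{u_i}).
\end{equation}
If the distribution of $u$ is supported on at most $N$ points, we take these points as the nodes, and $F_N^G=F$.

\medskip\noindent\textbf{Statement 4.} \textit{Let $W(k)=\sum_mW_mk^{2m}$ with all $W_m\ge0$. Consider the non-negative distributions with finite moments and $\int d^2k\,W\rho\le A$. For every such $W$, every $A$ and every $b$, the worst-case error of (\ref{gauss}) is at most twice that of any rule using the same $2N$ moments. In addition, for every $R$ such that $F(iR)=\int d^2k\,I_0(Rk)\rho$ is finite,}
\begin{equation}\label{gaussbound}
|F(b)-F_N^G(b)|\le2F(iR)\tanh^{4N}\frac{\pi b}{4R}.
\end{equation}

To prove this, let $H$ be the polynomial of degree less than $2N$ that agrees with $u^m$, together with its first derivative, at all nodes. By Hermite's remainder formula, $u^m-H(u)$ equals $\prod_i(u-u_i)^2/(2N)!$ times the $2N$'th derivative of $u^m$ at some non-negative point. So $u^m\ge H(u)$ for $u\ge0$. The quadrature is exact for $H$, and we get $\sum_iw_iu_i^m\le\mathcal M_m$ for all $m$.

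Summing with the weights $W_m$, we see that the discrete distribution behind (\ref{gauss}) belongs to the same class as $\rho$. It also has the same first $2N$ moments. Any rule therefore errs by at least $|F-F_N^G|/2$ on one of these two distributions, which is the first claim.

For $W=I_0(Rk)$, the difference $F-F_N^G$ is bounded by $2F(iR)$ in the strip. As a function of $s=\tanh^2(\pi b/4R)$ it has a zero of order $2N$ at $s=0$. Schwarz's lemma then gives (\ref{gaussbound}).

The choice $W=e^{ak^2}$ describes Gaussian tails. Hence, even for these, no choice of $B_T$ lets $2N$ Laguerre terms beat the worst-case error of (\ref{gauss}) by more than a factor of two.

\section{Modified expression for TMD PDF}

Writing out the first terms of (\ref{FN}), with $\lambda$ allowed to depend on $x$ and on the flavor, we obtain
\begin{eqnarray}\label{final}
F(x,b)&=&\frac1{\cosh\lambda b}\Bigg[C\otimes f+\Big(\frac{\mathcal M_0}{2}-\frac{\mathcal M_1}{4\lambda^2}\Big)\tanh^2\lambda b\\
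&&\qquad\qquad+\Big(\frac{3\mathcal M_0}{8}-\frac{7\mathcal M_1}{24\lambda^2}+\frac{\mathcal M_2}{64\lambda^4}\Big)\tanh^4\lambda b\Bigg]+\mathcal R_3,\nonumber
\end{eqnarray}
where $|\mathcal R_3|\le1.7A\tanh^6\lambda b$. By (\ref{taylor}), all terms contain only the standard coefficient functions $C_j$. They are therefore known to three loops \cite{Luo,EMV}.

The first term is (\ref{std}) with $f_{NP}=1/\cosh\lambda b$. This is the ansatz chosen on empirical grounds in the ART23 fit \cite{ART23}, where $\lambda=\lambda_1(1-x)+\lambda_2x$. Statement 2 identifies it as the first term of a convergent series and supplies the corrections to it. The second term vanishes at $\lambda^2=\mathcal M_1/2\mathcal M_0$. If this value satisfies $\lambda\ge\pi/4R$, the error of the first term alone is at most $1.7A\tanh^4\lambda b$.

Truncation in the new basis also respects the renormalization group. The first term is a $\mu$-independent multiple of $C\otimes f$, so it obeys the same equations as the standard matching. The boost argument of section 2 shows that $M_{j,m}(y)/y^{2m}$ evolves with the DGLAP kernel $P$, up to mixing with the omitted operators. Since $\mathcal M_m=x^{2m}\,C\otimes(M_m/y^{2m})$, every higher term obeys these equations within the same approximation.

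The first Laguerre term does not have this property. Differentiating the $n=0$ term of (\ref{lag}) with respect to $\ln\mu^2$ leaves the uncompensated contribution
$$
\sum_j\int_x^1\frac{dz}{z}\,P_{qj}(z)\,\big(e^{-t}-e^{-z^2t}\big)f_j\Big(\frac xz\Big),
$$
which is already of order $\alpha_s$.

Finally, let us restore the omitted operators, such as those with more fields. The complete OPE at a fixed order still has the form (\ref{taylor}), but $\mathcal M_m$ now collects all operators of collinear twist $2m+2$. The coefficients $g_n$ are defined as the same linear combinations of the $\mathcal M_m$. In this case we replace (\ref{ass}) by a hypothesis on the full TMD PDF in momentum space. We suppose that its twist expansion converges at large $k$ and is violated only by exponentially small terms, as in one of the standard models of duality violation \cite{Shifman}.

\medskip\noindent\textbf{Statement 5.} \textit{Suppose that the full TMD PDF in momentum space equals}
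\begin{equation}\label{tail}
r(k)+\frac{\theta(k-\Lambda)}{\Lambda^2}\sum_{n=0}^\infty\sum_{l=0}^{l_{max}}c_{nl}\Big(\frac{\Lambda^2}{k^2}\Big)^{n+1}\ln^l\frac{k^2}{\Lambda^2},
\end{equation}
\textit{with $\sum|c_{nl}|<\infty$ and $\int d^2k\,I_0(Rk)|r|<\infty$. Then the complete OPE in the basis (\ref{P}) with $\lambda=\pi/4R$ converges to the TMD PDF at every $b>0$, and $\limsup_N|F-F_N|^{1/N}\le\tanh^2\lambda b$.}

\medskip
It is enough to show that $F$ is a polynomial in $L_T$ whose coefficients are even functions analytic for $|{\rm Im}\,b|<R$. Each coefficient multiplied by $\cosh\lambda b$ is then analytic for $|s|<1$, and its Taylor series in $s$ converges at the stated rate. The transform of $r$ has this property by (\ref{strip}).

For the second term of (\ref{tail}), put $\tau=\Lambda^2b^2/4$, so that $\ln\tau-L_T$ is a constant. Its transform is $\pi\sum c_{nl}(-\partial_\alpha)^lT|_{\alpha=n+1}$, where
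\begin{equation}\label{T}
T(\alpha)=\int_1^\infty\frac{du}{u^\alpha}\,J_0(2\sqrt{u\tau})=\tau^{\alpha-1}\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}-\sum_{m=0}^\infty\frac{(-\tau)^m}{m!^2\,(m+1-\alpha)} .
\end{equation}
The identity follows for $3/4<{\rm Re}\,\alpha<1$ by subtracting the integral over $(0,1)$ from that over $(0,\infty)$. It continues analytically to ${\rm Re}\,\alpha>3/4$.

We compute the derivatives by Cauchy's formula on the circle $|\alpha-n-1|=1/8$. The sum over $m$ gives a power series in $\tau$ whose coefficients are at most ${\rm const}/m!^2$, uniformly in $n$. The first term of (\ref{T}) has one simple pole inside the circle. By the reflection formula, $|\Gamma(1-\alpha)/\Gamma(\alpha)|\le{\rm const}\,(n+1)/n!^2$ on the circle. This term therefore gives $\tau^n$ times a polynomial in $\ln\tau$ of degree $l+1$, with coefficients of the same size. After summation with the $c_{nl}$, every power of $\ln\tau$ multiplies an entire function of $b^2$. This completes the proof.

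\section{Conclusion}

We have determined how far a change of operator basis can extend the small $b_T$ OPE. The Laguerre basis changes the shape of the first term, but leaves the radius of convergence unchanged. For intrinsic distributions with an exponential tail, the Meixner--Pollaczek basis gives a series that converges at all $b$, at any loop order. Its remainder is bounded by (\ref{main}), and its rate is the best one allowed by the matrix elements that it uses. The choice of basis can thus be made on theoretical grounds, and the resulting first term is a form already used to describe the data.

These results have definite limits. The hypotheses (\ref{ass}) and (\ref{tail}) are not derived from QCD, and $R$, $A$ and the higher moments remain non-perturbative quantities. The uniform bound is proved for the two-field part, while for the complete OPE we obtain pointwise convergence. All statements concern the sum over operators at a fixed order in $\alpha_s$. They do not address the convergence of the perturbative series for $C_j$ at large $b$, and they do not determine the non-perturbative Collins--Soper kernel.

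\begin{thebibliography}{99}
\bibitem{Collins} J.~Collins, \textit{Foundations of Perturbative QCD}, Cambridge University Press, 2011.
\bibitem{V1} A.~Vladimirov, \textit{TMDs in Laguerre polynomial basis}, arXiv:1407.0965.
\bibitem{V2} A.~Vladimirov, \textit{TMD PDFs in the Laguerre polynomial basis}, arXiv:1402.3182.
\bibitem{Luo} M.-x.~Luo, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, Phys. Rev. Lett. \textbf{124} (2020) 092001.
\bibitem{EMV} M.~A.~Ebert, B.~Mistlberger and G.~Vita, JHEP \textbf{09} (2020) 146.
\bibitem{SV} I.~Scimemi and A.~Vladimirov, arXiv:1609.06047.
\bibitem{MV} V.~Moos and A.~Vladimirov, arXiv:2008.01744.
\bibitem{Alvaro} A.~C.~Alvaro, N.~Kato, B.~Pasquini, C.~Pisano and S.~Rodini, arXiv:2605.07516.
\bibitem{TMM} O.~del Rio, A.~Prokudin, I.~Scimemi and A.~Vladimirov, arXiv:2402.01836.
\bibitem{EMSS} M.~A.~Ebert, J.~K.~L.~Michel, I.~W.~Stewart and Z.~Sun, arXiv:2201.07237.
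\bibitem{Teryaev} O.~Teryaev, \textit{Analyticity and higher twists}, arXiv:1309.1985.
\bibitem{CF} S.~Ciulli and J.~Fischer, Nucl. Phys. \textbf{24} (1961) 465.
\bibitem{MR} C.~A.~Micchelli and T.~J.~Rivlin, \textit{A survey of optimal recovery}, in \textit{Optimal Estimation in Approximation Theory}, Plenum, 1977, pp.~1--54.
\bibitem{TW} J.~F.~Traub and H.~Wo\'zniakowski, \textit{A General Theory of Optimal Algorithms}, Academic Press, 1980.
\bibitem{Parker} D.~E.~Parker, X.~Cao, A.~Avdoshkin, T.~Scaffidi and E.~Altman, Phys. Rev. X \textbf{9} (2019) 041017.
\bibitem{BK} P.~Bizeul and B.~Klartag, arXiv:2502.07448.
\bibitem{Predescu} C.~Predescu, arXiv:physics/0405051 and arXiv:math-ph/0602027.
\bibitem{DD} Do Ngoc Tuan and Dao Quang Hiep, arXiv:2611.36890.
\bibitem{KS} J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D \textbf{1} (1970) 2901.
\bibitem{Szego} G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975, section 3.4.
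\bibitem{ART23} V.~Moos, I.~Scimemi, A.~Vladimirov and P.~Zurita, arXiv:2305.07473, eqs.~(2.31) and (2.32).
\bibitem{Shifman} M.~Shifman, \textit{Quark-hadron duality}, arXiv:hep-ph/0009131.
\end{thebibliography}

\end{document}
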